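\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P^1}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Mod}{{\mathcal M}}
\newcommand{\Et}[1]{\widetilde{E}_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title[Irregular Higgs bundles and their spectral curves]{Moduli of rank $2$
Higgs bundles over $\CP$ with one pole of order four as families of
spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Ivanics, Stipsicz and Szab\'o on
stable rank $2$ Higgs bundles over $\CP$ with one pole of order $4$.
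Division of polynomials identifies the moduli space with a surface
$y^2=Q(x)+t$, where $Q$ is a fixed quartic or cubic and $t$ is the Hitchin
map. The singular fibers are then read off from the critical points of $Q$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns rank $2$ Higgs bundles over $\CP$ whose Higgs field
has a single pole, of order $4$, with prescribed polar part. Their moduli
spaces are the Dolbeault counterparts of the phase spaces of the second and
first Painlev\'e equations. Ivanics, Stipsicz and Szab\'o \cite{ISS} showed
that each of these spaces is a rational elliptic surface with one fiber
removed, and they determined all the singular fibers. Our purpose is to give
a simpler proof of their results.

Let $z$ be an affine coordinate vanishing at the pole $q$. The polar part is
$\Lambda(z)z^{-4}dz$, where in the \emph{untwisted case}
\begin{equation}\label{eq:U}\tag{U}
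 \Lambda=\begin{pmatrix}
  a_++b_+z+c_+z^2+\lambda_+z^3&0\\
  0&a_-+b_-z+c_-z^2+\lambda_-z^3
 \end{pmatrix}
\end{equation}
with $a_+\neq a_-$ and $\lambda_++\lambda_-=0$, and in the
\emph{twisted case}
\begin{equation}\label{eq:T}\tag{T}
 \Lambda=\begin{pmatrix}
  b_{-8}&1\\
  b_{-7}z+b_{-5}z^2+b_{-3}z^3&b_{-8}+b_{-6}z+b_{-4}z^2
 \end{pmatrix}
\end{equation}
with $b_{-7}\neq0$. In both cases $\tr\Lambda$ has no $z^3$ term, as the
residue theorem demands. We write $\Mod^s$ for the moduli space of stable
parabolic Higgs bundles of parabolic degree $0$ with this polar part. The
definitions are recalled in Subsection~\ref{ss:higgs}.

\begin{thm}[{\cite[Theorem~1.1]{ISS}}]\label{thm:U}
In case \eqref{eq:U}, put
\[
 \Delta=\bigl((b_+-b_-)^2-4(a_+-a_-)(c_+-c_-)\bigr)^3
        -432(a_+-a_-)^4\lambda_+^2 .
\]
There is a rational elliptic surface $Y\to\CP$, with fiber $Y_\infty$ of
type $\Et7$, and a biregular map $\Mod^s\to Y\setminus Y_\infty$ carrying the
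Hitchin map to the elliptic fibration. The singular fibers in
$Y\setminus Y_\infty$ are
\begin{enumerate}
 \item $III$, when $\Delta=0$ and $\lambda_+=0$;
 \item $II+I_1$, when $\Delta=0$ and $\lambda_+\neq0$;
 \item $I_2+I_1$, when $\Delta\neq0$ and $\lambda_+=0$;
 \item $3I_1$, when $\Delta\neq0$ and $\lambda_+\neq0$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem~1.3]{ISS}}]\label{thm:T}
In case \eqref{eq:T}, put
\[
 D=(b_{-6}^2+4b_{-5})^2-24b_{-7}(b_{-6}b_{-4}+2b_{-3}).
\]
There is a rational elliptic surface $Y\to\CP$, with fiber $Y_\infty$ of
type $\Et8$, and a biregular map $\Mod^s\to Y\setminus Y_\infty$ carrying the
Hitchin map to the elliptic fibration. The singular fibers in
$Y\setminus Y_\infty$ are
\begin{enumerate}
 \item $II$, when $D=0$;
 \item $2I_1$, when $D\neq0$.
\end{enumerate}
\end{thm}

One argument proves both theorems. After its trace is removed, a stable
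Higgs field is a polynomial matrix
$\left(\begin{smallmatrix}A&B\\C&-A\end{smallmatrix}\right)$ in $x=1/z$, with
$C$ non-zero of degree at most one. Prescribing the polar part amounts to
requiring $A^2+BC=Q+t$ for a fixed polynomial $Q$ and some constant $t$.
Evaluating $A$ at the zero of $C$ gives a point of the surface $y^2=Q(x)+t$,
and this point determines the Higgs bundle.

The proof in \cite{ISS} passes to sheaves on an eightfold blow-up of a
Hirzebruch surface, by means of the spectral correspondence of \cite{Sz} and
a twisted analogue of it. It then treats the Hitchin fibers type by type,
using compactified Jacobians \cite{OS} and, for the reducible fibers, the
completeness theorem of Biquard and Boalch \cite{BB}. We need none of these
tools, nor the list of configurations of singular fibers on rational elliptic
surfaces. Our isomorphism is given by one formula on smooth, singular and
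reducible fibers alike. Apart from textbook algebraic geometry, we quote only
two rows of the table of Kodaira types of Weierstrass equations.

The paper is arranged as follows. Section~\ref{sec:prep} contains the
definitions and turns the condition on the polar part into a condition on the
determinant. In Section~\ref{sec:fibration} we study the surface
$y^2=Q(x)+t$, and in Section~\ref{sec:stability} we identify it with
$\Mod^s$. The two theorems are deduced in Sections~\ref{sec:U}
and~\ref{sec:T}.

We close the introduction with the sources of the method and some related
work. The closest is Rayan's description \cite[Section~7]{Ray} of stable
trace-free $\OO(2)$-valued Higgs bundles of rank $2$ and degree $-1$, with no
condition at a pole, as a universal elliptic curve.
Lemma~\ref{lem:stable} and the map in Proposition~\ref{prop:moduli} are his.
We prove them here, the latter over an arbitrary base, since we need an
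isomorphism of varieties. The triples $(A,B,C)$ go back to Jacobi and Mumford
\cite[Chapter~IIIa]{Mum}, and the zero of $C$ is the apparent singularity of
Painlev\'e theory, see for instance \cite{KS}. That the determinant controls
the polar part is shown, by successive gauge transformations, by Chen and Li
\cite[Section~2.2]{CL}, who use polynomial matrices to describe the smooth
Hitchin fibers. Fredrickson and Neitzke \cite[Section~6]{FN} give matrix
representatives for the $\CC^\times$-invariant twisted space. The two
families of curves used below also appear in Cao's study of the
hyperk\"ahler metrics \cite{Cao}. For more general results on sheaves on
rational elliptic surfaces see \cite[Section~7]{Rains}, and for the Abel map
with other twisting line bundles see \cite{Tw}. Our contribution is to
observe that Rayan's map and a cyclic vector at the pole reduce both
theorems, for all values of the parameters, to elementary facts about one
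polynomial.

\section{Preliminary material}\label{sec:prep}

We put $x=1/z$ and regard a section of $\OO(n)$ as a polynomial $F(x)$ of
degree at most $n$. Its local expression near $q$ is $z^nF(1/z)$. We identify
$K(4q)$ with $\OO(2)$ so that $z^{-4}dz$ has local expression $1$. Parameter
schemes $W$ are of finite type over $\CC$, and bundles pulled back from $\CP$
to $\CP\times W$ keep their names.

\subsection{Higgs bundles and their moduli}\label{ss:higgs}

We use the definitions of \cite[Section~2.3]{ISS}. A Higgs bundle with polar
part $\Lambda$ is a rank $2$ bundle $\E$ with a map $\theta\colon\E\to\E(2)$
whose matrix in some frame near $q$ is congruent to $\Lambda$ modulo $z^4$.
In case \eqref{eq:U} one fixes distinct weights $\alpha_\pm\in[0,1)$,
attached to the two eigenlines of $\theta$ at $q$. In case \eqref{eq:T} one
fixes a single weight $\alpha_+=\alpha_-\in[0,1)$, attached to the whole
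fiber $\E_q$. Thus the parabolic flag involves no additional choice.

The parabolic degree is $\deg\E+\alpha_++\alpha_-$. Its vanishing forces
$\deg\E=-1$, except in case \eqref{eq:T} with the non-generic weight $0$,
where $\deg\E=0$. We assume $\deg\E=-1$ until Subsection~\ref{ss:degree},
where the exception is reduced to this case.

A $\theta$-invariant line subbundle $\F$ inherits one of the weights, say
$\alpha(\F)$, and stability means that $\deg\F+\alpha(\F)<0$ for all such
$\F$. As $0\le\alpha(\F)<1$, this says:
\begin{equation}\label{eq:stable}
 \text{every $\theta$-invariant line subbundle has negative degree.}
\end{equation}

A \emph{family} over $W$ is a pair $(\E,\theta)$ on $\CP\times W$ which is
stable of the given degree over each closed point of $W$ and has polar part
$\Lambda$. The last condition means that, locally on $W$, the restriction of
$\E$ to $4q\times W$ has a frame in which $\theta$ equals $\Lambda$. By
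$\Mod^s$ we mean the coarse moduli scheme for these families. Its existence
will come out of the proof. The Hitchin map sends $(\E,\theta)$ to the
characteristic polynomial of $\theta$.

\subsection{The polar part and the determinant}

Since $\tr\Lambda$ has degree at most $2$ in $z$, it is the local expression
of a section $\tau$ of $\OO(2)$. A section of $\OO(2)$ is determined by its
restriction to $4q$, so $\tr\theta=\tau$ in every family. We may therefore
replace $\theta$ and $\Lambda$ by the trace-free
\[
 \varphi=2\theta-\tau,\qquad \Lambda_0=2\Lambda-\tr\Lambda .
\]
This does not change the invariant subbundles. In case \eqref{eq:U} put
$a=a_+-a_-$, $b=b_+-b_-$, $c=c_+-c_-$, $\lambda=\lambda_+$ and
\begin{equation}\label{eq:QU}
 Q=P^2+4a\lambda x,\qquad\text{where } P=ax^2+bx+c .
\end{equation}
In case \eqref{eq:T} put
\begin{equation}\label{eq:QT}
 Q=4b_{-7}x^3+(b_{-6}^2+4b_{-5})x^2+2(b_{-6}b_{-4}+2b_{-3})x .
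\end{equation}
Thus $Q$ has degree $4$ and $3$ respectively, and we view it as a section of
$\OO(4)$. In the two cases $-\det\Lambda_0$ equals
\[
 (a+bz+cz^2+2\lambda z^3)^2
 \quad\text{and}\quad
 (b_{-6}z+b_{-4}z^2)^2+4(b_{-7}z+b_{-5}z^2+b_{-3}z^3),
\]
so in both we have
\begin{equation}\label{eq:cong}
 -\det\Lambda_0\equiv z^4Q(1/z)\pmod{z^4}.
\end{equation}

\begin{lem}\label{lem:polar}
Let $\E$ be a rank $2$ bundle on $\CP\times W$. A trace-free map
$\varphi\colon\E\to\E(2)$ has polar part $\Lambda_0$ if and only if
$-\det\varphi=Q+t$ for a regular function $t$ on $W$.
\end{lem}

\begin{proof}
The sections of $\OO(4)$ vanishing on $4q\times W$ are the polynomials that
are constant in $x$. By \eqref{eq:cong}, the second condition therefore says
that $\det\varphi\equiv\det\Lambda_0$ modulo $z^4$. This is clearly
necessary.

Assume that it holds, and fix a closed point $p\in W$. As $\deg Q\ge3$, the
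determinant of $\varphi$ on $\CP\times\{p\}$ vanishes to order at most one at
$q$. Hence the matrix $\varphi(q,p)$ is non-zero, and being trace-free it is
not scalar. Choose a local section $e$ of $\E$ whose value at $(q,p)$ is
neither zero nor an eigenvector. Then $(e,\varphi e)$ is a frame near
$(q,p)$, and in it $\varphi$ has the matrix
\[
 \begin{pmatrix}0&-\det\varphi\\1&0\end{pmatrix}.
\]
The same argument applies to $\Lambda_0$, and the two resulting matrices
agree modulo $z^4$.
\end{proof}

In particular, the Hitchin map is the function $t$.

\subsection{Fibers of types $\Et7$ and $\Et8$}

By an elliptic surface we mean a smooth projective surface $Y$ with a genus
one fibration $Y\to\CP$ that has a section and no $(-1)$-curve in a fiber. We
use the following standard fact, see \cite{Tate} or
\cite[Section~IV.3]{Mir}. Suppose that the generic fiber is birational to
$v^2=u^3+fu+g$, where $f,g\in\CC(t)$. Over a point where $\ord f=3$ and
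$\ord g\ge5$ the fiber has type $III^*=\Et7$. Over a point where
$\ord f\ge4$ and $\ord g=5$ it has type $II^*=\Et8$.

\begin{lem}\label{lem:infinity}
Let $Y$ be an elliptic surface, let $G\in\CC[u]$ be a cubic, and let
$\gamma\in\CC^\times$.
\begin{enumerate}
 \item If the generic fiber is birational to $v^2=G(u)+\gamma tu$, then
 $Y_\infty$ has type $\Et7$.
 \item If it is birational to $v^2=G(u)+t$, then $Y_\infty$ has type $\Et8$.
\end{enumerate}
\end{lem}

\begin{proof}
An affine substitution in $u$ with constant coefficients makes $G$ monic with
no quadratic term. The equation becomes $v^2=u^3+fu+g$ with $f,g\in\CC[t]$.
In (1) we have $\deg f=1$ and $\deg g\le1$. In (2), $f$ is constant and
$\deg g=1$. Replacing $(u,v)$ by $(t^2u,t^3v)$ changes $(f,g)$ to
$(t^{-4}f,t^{-6}g)$. The orders of this pair at $t=\infty$ are $(3,\ge5)$ and
$(\ge4,5)$ respectively.
\end{proof}

\section{The elliptic fibration formed by the spectral curves}
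\label{sec:fibration}

Let $S\subset\mathrm{Tot}\,\OO(2)\times\CC$ be the surface given in the two
charts by
\begin{equation}\label{eq:S}
 y^2=Q(x)+t
 \qquad\text{and}\qquad
 w^2=z^4Q(1/z)+tz^4,
\end{equation}
where $y$ and $w=z^2y$ are the fiber coordinates. It is a double cover of
$\CP\times\CC$, so $t\colon S\to\CC$ is flat and projective. Its fibers $S_t$
are the spectral curves.

\begin{prop}\label{prop:S}
There is a rational elliptic surface $Y\to\CP$ such that
$S=Y\setminus Y_\infty$ over $\CC$. The fiber $S_t$ is singular exactly when
$Q+t$ has a multiple root, and its type is then as follows.
\begin{enumerate}
 \item If $Q+t$ is not a square, it has only one multiple root. The type is
 $I_1$ or $II$ according as this is a simple or a double root of $Q'$.
 \item If $Q+t=R^2$, the type is $I_2$ or $III$ according as the roots of the
 quadratic $R$ are distinct or equal.
\end{enumerate}
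\end{prop}

\begin{proof}
For every $t$, the right-hand side of the second equation in \eqref{eq:S}
vanishes to order at most one at $z=0$. So $S$ and all the $S_t$ are smooth
along $z=0$. This locus consists of one or two sections, given by constant
values of $w$. Its complement is the plane $\CC^2$ with coordinates $(x,y)$.
Hence $S$ is a smooth irreducible rational surface, and the fibration has a
section.

If $Q+t$ has no multiple root, then $S_t$ is a double cover of $\CP$ branched
at four distinct points (one of which is $q$ when $\deg Q=3$), so it is
smooth of genus one. A root of multiplicity $m\ge2$ is a root of $Q'$ of
multiplicity $m-1$, and gives a singular point with local analytic equation
$y^2=\xi^m$.

A polynomial of degree at most $4$ with two multiple roots, or with a
quadruple root, is a square. So in (1) there is just one multiple root, with
$m=2$ or $m=3$, and $S_t$ is an irreducible curve of arithmetic genus one
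with a node or a cusp. In (2), $S_t$ is the union of the smooth rational
curves $y=\pm R(x)$. They meet transversely at two points, or are tangent at
one. This gives the stated types. None of these fibers contains a
$(-1)$-curve: an irreducible fiber has self-intersection $0$, and the
components in (2) have self-intersection $-2$.

Finally, embed $S$ as a closed subvariety of $\CC P^N\times\CC$ and take its
closure in $\CC P^N\times\CP$. Resolve the singularities, all of which lie
over $\infty$, and contract $(-1)$-curves over $\infty$ until none is left.
The result is $Y$.
\end{proof}

\section{Stability and the moduli space}\label{sec:stability}

Put $\E_0=\OO\oplus\OO(-1)$. A trace-free map $\E_0\to\E_0(2)$ is a matrix
\begin{equation}\label{eq:matrix}
 \varphi=\begin{pmatrix}A&B\\C&-A\end{pmatrix},
\end{equation}
where $A$, $B$, $C$ are sections of $\OO(2)$, $\OO(3)$, $\OO(1)$
respectively.

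\begin{lem}\label{lem:stable}
A trace-free pair $(\E,\varphi)$ of degree $-1$ on $\CP$ satisfies
\eqref{eq:stable} if and only if $\E\cong\E_0$ and $C\neq0$.
\end{lem}

\begin{proof}
By the Birkhoff--Grothendieck theorem, $\E\cong\OO(k)\oplus\OO(-1-k)$ with
$k\ge0$. A line subbundle of non-negative degree projects to zero in the
second summand, so it is the first summand. Thus \eqref{eq:stable} holds if
and only if the lower left entry of $\varphi$ is non-zero. This entry is a
section of $\OO(1-2k)$, so it can be non-zero only for $k=0$.
\end{proof}

\begin{prop}\label{prop:moduli}
In degree $-1$, the surface $S$ is the moduli space $\Mod^s$, and
$t\colon S\to\CC$ is the Hitchin map.
\end{prop}

\begin{proof}
We first attach a morphism $W\to S$ to a family $(\E,\varphi)$ over $W$. Over
a closed point $p$, Lemma~\ref{lem:stable} gives an isomorphism
$\E_0\to\E|_{\CP\times\{p\}}$. Since $H^1(\CP,\mathcal{E}nd\,\E_0)=0$, it
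extends to a homomorphism over a neighborhood of $p$, by cohomology and base
change \cite[Theorem~III.12.11]{Har}. Over a smaller neighborhood the
extension is an isomorphism. So, locally on $W$, the family is a matrix
\eqref{eq:matrix}. By Lemmas~\ref{lem:polar} and~\ref{lem:stable}, such a
matrix is a family exactly when $C$ is non-zero over every closed point of
$W$ and
\begin{equation}\label{eq:ABC}
 A^2+BC=Q+t
\end{equation}
for a function $t$ on $W$.

The zero scheme $\Gamma\subset\CP\times W$ of the linear form $C$ is the
graph of a morphism $W\to\CP$, and $A|_\Gamma$ lifts this morphism to
$\mathrm{Tot}\,\OO(2)$. Restricting \eqref{eq:ABC} to $\Gamma$, we see that
\[
 \mu=(A|_\Gamma,\,t)
\]
is a morphism from $W$ to $S$. Up to a scalar, an automorphism of $\E_0$ over
$W$ has the form
$\left(\begin{smallmatrix}1&L\\0&\varepsilon\end{smallmatrix}\right)$, with
$L$ a section of $\OO(1)$ and $\varepsilon$ a unit on $W$. Conjugation by it
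fixes $t$ and acts by
\begin{equation}\label{eq:action}
 (A,C)\longmapsto(A+LC,\ \varepsilon C).
\end{equation}
This changes neither $\Gamma$ nor $A|_\Gamma$. Hence the local morphisms
$\mu$ glue. The result depends only on the isomorphism class of the family,
and commutes with base change.

Conversely, let $\mu\colon W\to S$ be any morphism, and let $\Gamma$ be the
graph of its projection to $\CP$. After passing to a small affine open subset
of $W$, the divisor $\Gamma$ is cut out by a section $C$ of $\OO(1)$, unique
up to a unit. For $n\ge0$ the sequence
\[
 0\longrightarrow\OO(n-1)\xrightarrow{\ C\ }\OO(n)
  \longrightarrow\OO(n)|_\Gamma\longrightarrow0
\]
is exact on global sections, because $H^1(\CP\times W,\OO(n-1))=0$. Taking
$n=2$, we find that the section of $\OO(2)|_\Gamma$ given by $\mu$ extends to
a section $A$, unique up to adding some $LC$. Since $\mu$ takes values in
$S$, the section $Q+t-A^2$ vanishes on $\Gamma$. Taking $n=4$, we find that
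it equals $BC$ for a unique $B$. We have obtained a family inducing $\mu$.
Moreover, the only freedom in its construction is \eqref{eq:action}, so any
two matrices inducing $\mu$ are conjugate.

Thus every morphism to $S$ comes locally from a family, and two families give
the same morphism exactly when they are locally isomorphic. In other words,
$S$ represents the Zariski sheafification of the functor of isomorphism
classes of families. Its closed points therefore correspond bijectively to
isomorphism classes, and every natural map from this functor to a scheme
factors uniquely through $S$. So $S$ is the coarse moduli scheme.
\end{proof}

\begin{rk}
The Higgs bundle corresponding to a point $(x_0,y_0)\in\CC^2\subset S$ is
given by $A=y_0$, $C=x-x_0$ and $B=(Q(x)-Q(x_0))/(x-x_0)$. This holds whether
or not the spectral curve is singular at that point.
\end{rk}

\section{The untwisted case}\label{sec:U}

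\begin{proof}[Proof of Theorem~\ref{thm:U}]
By Propositions~\ref{prop:S} and~\ref{prop:moduli} we have
$\Mod^s\cong S=Y\setminus Y_\infty$ over the Hitchin base. It remains to
find the fibers for the polynomial \eqref{eq:QU}.

For $Y_\infty$ we use the classical passage from a quartic to a cubic
(compare \cite[Section~8]{Cas}). Put $u=y-P(x)$. The equation $y^2=Q+t$
becomes
\[
 2au\,x^2+2(bu-2a\lambda)\,x+(u^2+2cu-t)=0 .
\]
Multiplying by $2au$ and putting $v=2aux+bu-2a\lambda$, we obtain
\[
 v^2=(bu-2a\lambda)^2-2au^2(u+2c)+2a\,tu .
\]
Since $a\neq0$, the substitution $(x,y)\mapsto(u,v)$ is birational and
Lemma~\ref{lem:infinity}(1) applies. So $Y_\infty$ has type $\Et7$.

Next, $Q+t$ is a square if and only if $\lambda=t=0$. Indeed, suppose that
$Q+t=R^2$, with the sign of $R$ chosen so that its leading coefficient is
$a$. Then $(R-P)(R+P)=4a\lambda x+t$. As $R+P$ has degree $2$, both sides
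vanish. The converse is clear.

Put $\xi=2ax+b$ and $\delta=b^2-4ac$. Then $P'=\xi$ and $4aP=\xi^2-\delta$,
so
\begin{equation}\label{eq:crit}
 2aQ'=\xi^3-\delta\xi+8a^2\lambda .
\end{equation}
This cubic in $\xi$ has discriminant $4\delta^3-27(8a^2\lambda)^2=4\Delta$.

Suppose that $\lambda\neq0$. Then $Q+t$ is never a square. By
Proposition~\ref{prop:S}(1), the singular fibers correspond bijectively to
the distinct roots of \eqref{eq:crit}. If $\Delta\neq0$, there are three
simple roots, and we get $3I_1$. If $\Delta=0$, there is a double root and a
simple root, because a triple root could only be $\xi=0$, which is not a
root. We get $II+I_1$.

Suppose that $\lambda=0$. Then $Q=P^2$ and $\Delta=\delta^3$. If
$\Delta=0$, the double root of $P$ is the only root of $Q'$. So $S_0$ is the
only singular fiber, and it has type $III$ by Proposition~\ref{prop:S}(2). If
$\Delta\neq0$, then $P$ has distinct roots and $S_0$ has type $I_2$. The
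remaining root $\xi=0$ of $Q'$ is simple, and $Q$ does not vanish there. It
gives one more singular fiber, of type $I_1$.
\end{proof}

\section{The twisted case}\label{sec:T}

Here $Q$ is the cubic \eqref{eq:QT}, so $Q+t$ is never a square.

\subsection{Independence of the degree}\label{ss:degree}

The next lemma is needed only for the non-generic weight $0$.

\begin{lem}\label{lem:degree}
In case \eqref{eq:T}, the moduli functors in degrees $0$ and $-1$ are
isomorphic, by an isomorphism preserving $t$.
\end{lem}

\begin{proof}
On an invariant line subbundle, $\varphi$ would act by a square root of
$Q+t$. So there are no such subbundles, and \eqref{eq:stable} holds in every
degree.

Consider a family of any degree. Near $q\times W$, the local expression of
$\varphi$ satisfies $\varphi^2=-\det\varphi=z\cdot(\text{unit})$. Let
$\E'\subset\E$ be the subsheaf equal to $\varphi(\E)$ near $q\times W$ and to
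$\E$ elsewhere. It is a $\varphi$-invariant vector bundle of degree
$\deg\E-1$, and its formation commutes with base change. The determinant of
$\varphi$ is unchanged, so by Lemma~\ref{lem:polar} the polar part and $t$
are unchanged. Performing the operation twice gives $\E\mapsto\E(-q)$, which
is invertible. Hence the operation itself is invertible.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:T}}

\begin{proof}
By Lemma~\ref{lem:degree} we may assume that the degree is $-1$.
Propositions~\ref{prop:S} and~\ref{prop:moduli} then give
$\Mod^s\cong S=Y\setminus Y_\infty$ over the Hitchin base. By
Lemma~\ref{lem:infinity}(2) with $G=Q$, the fiber $Y_\infty$ has type $\Et8$.
By Proposition~\ref{prop:S}(1), the other singular fibers correspond
bijectively to the distinct roots of
\[
 Q'=12b_{-7}x^2+2(b_{-6}^2+4b_{-5})x+2(b_{-6}b_{-4}+2b_{-3}),
\]
whose discriminant is $4D$. If $D=0$, the double root gives one fiber of type
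$II$. If $D\neq0$, the two simple roots give two fibers of type $I_1$.
\end{proof}

\end{document}
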